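\documentclass[12pt]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tC}{\tilde{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Convexity and splitting of translating solitons]
{A short proof of convexity and splitting for entire downward translating solitons in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give an elementary proof of the theorem of Spruck and Xiao that an entire strictly spacelike downward translating soliton in Minkowski space is convex, has bounded second fundamental form, and is the product of a strictly convex soliton and a Euclidean factor. The proof compares the smallest principal curvature with two explicit functions. It needs no preliminary curvature estimate, no Omori-Yau principle and no constant rank theorem. We also recover the description of the blow-down.
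\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

We write $\R^{n,1}$ for Minkowski space and $\langle\cdot,\cdot\rangle$ for its metric
\[dx_1^2+\cdots+dx_n^2-dx_{n+1}^2.\]
An entire graph $\Sigma=\{(x,u(x))\mid x\in\R^n\}$ is called \emph{strictly spacelike} when $\sup|Du|<1$.

The mean curvature flow of spacelike hypersurfaces with a forcing term was investigated by Ecker and Huisken \cite{EH} and then by Aarons \cite{Aar}. For constant forcing, the downward translating solitons are, up to scaling, the entire solutions of
\begin{equation}\label{eq1.1}
H:=\operatorname{div}\Big(\frac{Du}{w}\Big)=C-\frac1w,\qquad w=\sqrt{1-|Du|^2},
\end{equation}
where $C>1$. Equivalently, summing over repeated indices,
\begin{equation}\label{eq1.2}
g^{ij}u_{ij}=Cw-1,\qquad g^{ij}=\delta_{ij}+\frac{u_iu_j}{w^2}.
\end{equation}
Solutions are smooth by interior elliptic regularity. Examples are the hyperplanes of slope $\tC=\sqrt{1-C^{-2}}$ and the radial solution of Ju, Lu and Jian \cite{JLJ}.

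Aarons conjectured that there are no others. Spruck and Xiao \cite{SX} disproved this, and they established the following structure theorem (Theorem 1.2 in the arXiv version of \cite{SX}). Here $A$ is the second fundamental form of $\Sigma$.

\begin{theorem}\label{th1.1}{\rm(\cite{SX})}
Suppose that $u$ solves \eqref{eq1.1} on $\R^n$ and that its graph $\Sigma$ is strictly spacelike. Then $u$ is convex and $|A|\leq C-1$. Moreover, for some $0\leq k\leq n$, a rigid motion of $\R^{n,1}$ takes $\Sigma$ to a product
\[\Sigma^k\times\R^{n-k}\subset\R^{k,1}\times\R^{n-k}.\]
If $k=0$, then $\Sigma$ is a hyperplane. If $k\geq1$, then $\Sigma^k$ is an entire strictly spacelike graph with positive principal curvatures, and it is again a soliton: for some $\lambda\in(1/C,1]$, the dilate $\lambda^{-1}\Sigma^k$ solves \eqref{eq1.1} on $\R^k$ with $\lambda C$ in place of $C$.
\end{theorem}

The normalization of the factor by $\lambda$ is the one used in \cite{SX}. The models for the theorem are the results on constant mean curvature of Treibergs \cite{T} and Choi-Treibergs \cite{CT}. An analogue for constant $\sigma_{n-1}$ curvature, assuming bounded principal curvatures, was later obtained by Ren, Wang and Xiao \cite{RWX}.

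The proof in \cite{SX} has four stages. The Omori-Yau principle first gives $H\geq0$. Next, $|A|$ is bounded by means of Simons' identity and Laplacian comparison. Convexity then follows from a recursive smoothing of the minimum of the principal curvatures and a second use of the Omori-Yau principle. Finally, a constant rank argument \cite{KL,CT} splits off one line at a time.

Our proof starts with convexity. Where the smallest principal curvature $\kappa$ is negative, it satisfies $L\kappa\leq\kappa^3$ in the viscosity sense, for an elliptic operator $L$ with bounded coefficients on $\R^n$. A Euclidean cutoff then gives $\kappa\geq0$, with no prior knowledge of $H$ or $|A|$. The conclusions of the first two stages follow at once, since $|A|\leq H\leq C-1$ on a convex solution. For the splitting we do not follow the kernel of $D^2u$. Instead we let $k$ be the dimension of the affine hull of $Du(\R^n)$. The product structure is then automatic, and the same inequality for $\kappa$ shows that the factor is strictly convex.

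The individual tools are classical, although we prove all that we use. Lemma \ref{lem2.1} is Simons' identity in the lowest principal direction (compare \cite{CY} and \cite[Section 3]{SX}), derived here from a Taylor expansion. The use of touching functions goes back to Calabi \cite{Cal}. It is applied to the smallest principal curvature in \cite{BCD} and to constant rank theorems in \cite{BIS}. The cutoff argument is of Keller-Osserman type \cite{Kel,Oss} and is applied to $|A|^2$ in \cite{CY,SX}. Chen \cite{Chen} used such an argument to get lower curvature bounds for Ricci flow without an upper bound. The barrier in Lemma \ref{lem3.1} is that of Hopf's strong maximum principle, and the final rescaling is taken from \cite{SX}.

The paper is organized as follows. In section \ref{sec2} we prove convexity and the curvature bound, and in section \ref{sec3} we finish the proof of Theorem \ref{th1.1}. Section \ref{sec4}, which is not needed for the theorem, derives the description of the blow-down in \cite{SX} from the divergence theorem. We do not revisit the separate construction in \cite{SX} of solutions with prescribed asymptotics.

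\section{Strictly spacelike implies convex}
\label{sec2}

In Lemmas \ref{lem2.1}, \ref{lem2.2} and \ref{lem3.1}, $u$ is an entire strictly spacelike solution of \eqref{eq1.1}, and $C$ may be any positive constant. The induced metric, future unit normal and second fundamental form of $\Sigma$ are
\begin{equation}\label{eq2.1}
g_{ij}=\delta_{ij}-u_iu_j,\qquad \nu=\frac{(Du,1)}{w},\qquad A_{ij}=\frac{u_{ij}}{w},
\end{equation}
and $(g^{ij})$ is the inverse of $(g_{ij})$. With $E=(0,\ldots,0,1)$, equation \eqref{eq1.1} reads
\begin{equation}\label{eq2.2}
H=C+\langle\nu,E\rangle.
\end{equation}
Let $\kappa(x)$ be the smallest principal curvature at $(x,u(x))$. It is continuous and has the sign of the smallest eigenvalue of $D^2u(x)$. For functions on $\R^n$ define
\[L\phi=g^{ij}\phi_{ij}+C\,\frac{u_i}{w}\,\phi_i.\]
We have $(g^{ij})\geq I$, and the coefficients of $L$ are bounded because $\inf w>0$.

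\begin{lemma}\label{lem2.1}
If $\phi$ is $C^2$ near $x_0$ and $\kappa-\phi$ has a local minimum at $x_0$, then
\[L\phi\leq|A|^2\kappa-C\kappa^2\quad\text{at }x_0.\]
\end{lemma}

\begin{proof}
At $P=(x_0,u(x_0))$, let $\nu_0$ be the normal and let $\tau_1,\ldots,\tau_n$ be orthonormal principal directions, with curvatures $\kappa_1\leq\cdots\leq\kappa_n$. Near $P$ we write $\Sigma$ as a graph over its tangent plane,
\[X(y)=P+y_i\tau_i+v(y)\nu_0,\qquad v(y)=\tfrac12\sum_i\kappa_iy_i^2+O(|y|^3).\]
Formulas \eqref{eq2.1} hold for $v$ in this Lorentz frame. In particular $\nu=(v_i\tau_i+\nu_0)/\omega$, where $\omega=\sqrt{1-|Dv|^2}$. Write $E=b_i\tau_i+b\nu_0$, and let $L_0=\Delta_y-b_i\partial_{y_i}$, an operator with constant coefficients. Multiplied by $\omega$, equation \eqref{eq2.2} becomes
\[\Delta v+\frac{v_iv_jv_{ij}}{\omega^2}=C\omega+b_iv_i-b.\]
Since $v_i=\kappa_iy_i+O(|y|^2)$ for each $i$, this gives
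\begin{equation}\label{eq2.3}
L_0v=C-b-\sum_i\Big(\frac C2\kappa_i^2+\kappa_i^3\Big)y_i^2+O(|y|^3).
\end{equation}
The normal curvature of $\Sigma$ in the direction $\partial X/\partial y_1$ is the smooth function
\[q=\frac{v_{11}}{\omega(1-v_1^2)}
=v_{11}+\kappa_1\Big(\frac12\sum_i\kappa_i^2y_i^2+\kappa_1^2y_1^2\Big)+O(|y|^3).\]
As $L_0v_{11}=(L_0v)_{11}$, we read off from \eqref{eq2.3} that
\begin{equation}\label{eq2.4}
L_0q(0)=(-C\kappa_1^2-2\kappa_1^3)+(\kappa_1|A|^2+2\kappa_1^3)=|A|^2\kappa_1-C\kappa_1^2.
\end{equation}

Let $x(y)$ consist of the first $n$ standard coordinates of $X(y)$. Then $q(y)\geq\kappa(x(y))$, with equality at $y=0$. Hence $q-\phi\circ x$ has a local minimum at $0$, and
\begin{equation}\label{eq2.5}
L_0(\phi\circ x)(0)\leq L_0q(0).
\end{equation}
It remains to identify the left side. Since the $\tau_i$ are orthonormal,
\[\sum_i\frac{\partial x_j}{\partial y_i}(0)\frac{\partial x_l}{\partial y_i}(0)=g^{jl}(x_0).\]
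By \eqref{eq2.3}, $L_0X(0)=-b_i\tau_i+(C-b)\nu_0=C\nu_0-E$, so $L_0x(0)=C\,Du(x_0)/w(x_0)$. The chain rule therefore gives $L_0(\phi\circ x)(0)=L\phi(x_0)$, and the lemma follows from \eqref{eq2.4} and \eqref{eq2.5}.
\end{proof}

\begin{lemma}\label{lem2.2}
The function $u$ is convex, and $|A|\leq H\leq C-1$.
\end{lemma}

\begin{proof}
Suppose that $\kappa<0$ at some point, which we take as the origin. For $R\geq1$ put $\eta=1-|x|^2/R^2$. The minimum $-m$ of $\eta\kappa$ over $\overline{B}_R$ satisfies $m\geq|\kappa(0)|>0$, so it is attained at an interior point $x_0$. Thus $\phi=-m/\eta$ satisfies $\phi\leq\kappa$ in $B_R$, with equality at $x_0$. There $\kappa<0$ and $|A|^2\geq\kappa^2$, so Lemma \ref{lem2.1} gives
\[\frac{m}{\eta^3}\big(\eta L\eta-2g^{ij}\eta_i\eta_j\big)=L\phi\leq\kappa^3=-\frac{m^3}{\eta^3}\quad\text{at }x_0.\]
In $B_R$ we have $0<\eta\leq1$, $|D\eta|\leq2/R$ and $D^2\eta=-2R^{-2}I$. As the coefficients of $L$ are bounded,
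\[\kappa(0)^2\leq m^2\leq\big(2g^{ij}\eta_i\eta_j-\eta L\eta\big)(x_0)\leq\frac KR\]
with $K$ independent of $R$. This is false for large $R$. Hence all principal curvatures are nonnegative, and so $|A|\leq H=C-1/w\leq C-1$.
\end{proof}

\section{Convexity implies splitting}
\label{sec3}

We first treat the case in which there is no factor to split off.

\begin{lemma}\label{lem3.1}
If $Du(\R^n)$ lies in no affine hyperplane of $\R^n$, then $\kappa>0$ everywhere.
\end{lemma}

\begin{proof}
Choose affinely independent $p_0,\ldots,p_n\in Du(\R^n)$. Their convex hull contains a ball $B_{2\e}(p)$. Since $u$ lies above its tangent planes, there is a constant $c$ with
\[u(x)-p\cdot x\geq\max_j\,(p_j-p)\cdot x-c\geq2\e|x|-c.\]
So $u(x)-p\cdot x-\e\sqrt{1+|x|^2}$ attains a minimum, and there $D^2u\geq\e D^2\sqrt{1+|x|^2}>0$. Moving this point to the origin, we find $r,\delta>0$ such that $\kappa\geq\delta$ on $\overline{B}_r$.

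Now let $\rho=|x|$ and $\phi=\delta e^{-\alpha\rho}$. On $\{\rho>r\}$ the function $L\rho$ is bounded and $g^{ij}\rho_i\rho_j\geq1$. Hence we can fix $\alpha>0$ so large that
\[L\phi=(\alpha^2g^{ij}\rho_i\rho_j-\alpha L\rho)\,\phi\geq C^2\phi\quad\text{on }\{\rho>r\}.\]
We have $\kappa-\phi\geq0$ on $\overline{B}_r$, and $\kappa-\phi\geq-\phi\to0$ at infinity. If $\kappa-\phi$ were negative somewhere, it would therefore attain a negative minimum in $\{\rho>r\}$. At that point Lemmas \ref{lem2.1} and \ref{lem2.2} would give
\[C^2\phi\leq L\phi\leq|A|^2\kappa\leq C^2\kappa<C^2\phi,\]
which is absurd. Thus $\kappa\geq\phi>0$ on $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.1}]
Lemma \ref{lem2.2} gives convexity and the curvature bound. Let $k$ be the dimension of the affine hull of $Du(\R^n)$. If $k=0$, then $u$ is affine. If $k=n$, then Lemma \ref{lem3.1} gives the result with $\lambda=1$. Otherwise, after a rotation of $\R^n$, the affine hull is $\R^k\times\{(0,\ldots,0,a)\}$ with $|a|<1$. This says that
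\[u(x)=h(x')+ax_n,\qquad x'=(x_1,\ldots,x_k),\]
where $Dh(\R^k)$ lies in no affine hyperplane of $\R^k$. Put $\lambda=\sqrt{1-a^2}$. The boost
\[(x_n,x_{n+1})\mapsto\lambda^{-1}(x_n-ax_{n+1},\,x_{n+1}-ax_n)\]
takes $\Sigma$ to $\Sigma^k\times\R^{n-k}$, where $\Sigma^k\subset\R^{k,1}$ is the graph of $h/\lambda$.

The dilate $\lambda^{-1}\Sigma^k$ is the graph of $\tilde h(x')=\lambda^{-2}h(\lambda x')$. At corresponding points,
\[D\tilde h=\lambda^{-1}Dh,\qquad D^2\tilde h=D^2h,\qquad \tilde w:=\sqrt{1-|D\tilde h|^2}=w/\lambda.\]
So this graph is strictly spacelike, and \eqref{eq1.2} becomes
\begin{equation}\label{eq3.1}
\sum_{i,j=1}^k\Big(\delta_{ij}+\frac{\tilde h_i\tilde h_j}{\tilde w^2}\Big)\tilde h_{ij}=\lambda C\tilde w-1.
\end{equation}
Lemma \ref{lem3.1}, applied to $\tilde h$ on $\R^k$ with the constant $\lambda C>0$, shows that $D^2\tilde h>0$ everywhere. The left side of \eqref{eq3.1} is then positive, so $\lambda C>1$.
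\end{proof}

\section{The blow-down}
\label{sec4}

The following result is proved in \cite[Section 4]{SX} by a barrier argument. We obtain it by integrating the equation. Recall that $\tC=\sqrt{1-C^{-2}}$.

\begin{proposition}\label{prop4.1}
For $u$ as in Theorem \ref{th1.1}, the limit $V_u(x)=\lim_{R\to\infty}u(Rx)/R$ exists locally uniformly, and is convex and positively homogeneous of degree one. Every sphere $\partial B_\delta(x)$ contains a point $y$ with $V_u(y)-V_u(x)=\tC\delta$, and $|DV_u|=\tC$ wherever $V_u$ is differentiable.
\end{proposition}

\begin{proof}
Since $H\geq0$, we have $1/w\leq C$, that is, $|Du|\leq\tC$. The functions $(u(Rx)-u(0))/R$ are thus convex, $\tC$-Lipschitz and nondecreasing in $R$. They converge locally uniformly, and the limit $V_u$ is convex, $\tC$-Lipschitz and homogeneous. Every limit point of $Du(Rx)$ as $R\to\infty$ is a subgradient of $V_u$ at $x$, so $Du(Rx)\to DV_u(x)$ for almost every $x$. By \eqref{eq1.1} and the divergence theorem,
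\[\int_{B_1}\Big(C-\frac1{w(Rx)}\Big)dx
=\frac1{R^n}\int_{B_R}\operatorname{div}\Big(\frac{Du}{w}\Big)dx\leq\frac{C\,|\partial B_1|}{R}.\]
The integrand on the left is nonnegative. By Fatou's lemma $|DV_u|=\tC$ almost everywhere in $B_1$, and by homogeneity almost everywhere in $\R^n$. Approximating any $x$ by such points, we find a subgradient $p$ of $V_u$ at $x$ with $|p|=\tC$. It equals $DV_u(x)$ if the latter exists. For $y=x+\delta p/\tC$ we get $V_u(y)-V_u(x)\geq\tC\delta$, and the Lipschitz bound gives equality.
\end{proof}

\end{document}
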